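\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\Wb}{\overline{\mathcal W}}
\newcommand{\CF}{\mathcal C_F}
\newcommand{\TF}{\mathcal T_F}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Capa}{Cap}

\begin{document}
\title[The anisotropic Minkowski inequality]{The anisotropic Minkowski inequality beyond outward minimizing sets}
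\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Minkowski norm on $\R^3$, we prove that Wulff shapes are the only minimizers of the total absolute anisotropic mean curvature among closed immersed surfaces of given anisotropic area. In particular, the sharp anisotropic Minkowski inequality holds for all $F$-mean convex domains of $\R^3$. In every dimension, we prove the sharp inequality for all domains which fill at least a fraction $1/e$ of a Wulff shape containing them. We also bound the total absolute mean curvature sharply from below by projections of codimension two.
\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge3$ and let $F$ be a Minkowski norm on $\R^n$. By this we mean a norm which is smooth away from the origin and for which $D^2(F^2)$ is positive definite there. Let $\W$ be its Wulff shape and put $\omega=n|\W|$. For a smooth closed immersed hypersurface $M$, with unit normal $\nu$ and anisotropic mean curvature $H_F$, set
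\[
\sigma_F(M)=\int_M F(\nu)\,d\sigma,\qquad \TF(M)=\int_M|H_F|\,F(\nu)\,d\sigma .
\]
If $M$ bounds a convex body, the theory of mixed volumes gives the Minkowski inequality
\begin{equation}\label{mink}
\TF(M)\ \ge\ (n-1)\,\omega^{\frac1{n-1}}\,\sigma_F(M)^{\frac{n-2}{n-1}},
\end{equation}
with equality for Wulff shapes.

Extending \eqref{mink} to non-convex domains is a main application of the inverse anisotropic mean curvature flow (IAMCF) $\de_tX=H_F^{-1}\nu_F$. For the Euclidean norm, Guan--Li \cite{GL} treated star-shaped mean convex domains, and Huisken treated outward minimizing domains using the weak flow of \cite{HI}; see also Agostiniani--Fogagnolo--Mazzieri \cite{AFM}. For general $F$, Xia \cite{X} proved \eqref{mink} for star-shaped $F$-mean convex domains. Della Pietra--Gavitone--Xia \cite{DGX} constructed the weak IAMCF from Finsler-$p$-harmonic functions, and Xia--Yin \cite{XY} used the same functions to prove \eqref{mink} for outward $F$-minimizing domains.

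The weak flow begins by replacing a domain with its minimizing hull, so these methods do not see the area lost in this jump. For the Euclidean norm and embedded surfaces in $\R^3$, this difficulty was very recently overcome by Li--Li \cite{LL}, Fogagnolo--Mazzieri \cite{FM} and Luo--Wei \cite{LW}, who answered questions from \cite{DHMT,CEK}. For general norms, \eqref{mink} with a non-sharp constant follows from the anisotropic Michael--Simon inequality, which is itself recent \cite{DPP,FT,DGPR}.

Our main result settles the problem in $\R^3$ for every Minkowski norm.

\begin{thm}\label{thm-main}
Let $F$ be a Minkowski norm on $\R^3$ and let $M$ be a smooth closed immersed surface. Then
\begin{equation}\label{main}
\left(\int_M|H_F|\,F(\nu)\,d\sigma\right)^2\ \ge\ 12\,|\W|\int_MF(\nu)\,d\sigma .
\end{equation}
Equality holds if and only if $M$ is embedded as the boundary of a Wulff shape. In particular, the anisotropic Minkowski inequality holds for every bounded smooth domain of $\R^3$ with $H_F\ge0$.
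\end{thm}

The surface may have any topology and need not be orientable. Since self-intersections are allowed, the theorem extends \cite{LL,FM,LW} also in the Euclidean case. The absolute value cannot be removed \cite{DHMT,CEK}.

We deduce Theorem \ref{thm-main} from a comparison with the convex hull. For a convex body $K$, the quantities $P_F(K)$ and $\TF(K)$ below are the anisotropic area and total mean curvature of $\de K$, defined by mixed volumes in \eqref{mixed}.

\begin{thm}\label{thm-hull}
Let $M$ be a smooth closed connected surface immersed in $\R^3$. Suppose that its convex hull $K$ lies in a closed Wulff shape of radius $R$. Then
\begin{equation}\label{hull}
\TF(M)\ \ge\ \TF(K)+\frac2R\big(\sigma_F(M)-P_F(K)\big)^+ .
\end{equation}
\end{thm}

For $n\ge4$, the inequality \eqref{mink} for all mean convex domains is open even for the Euclidean norm \cite{FM}, and we do not settle it. We prove it under a volume condition, with no assumption on curvature or topology.

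\begin{thm}\label{thm-high}
Let $n\ge3$ and let $\Omega\subset\W_R(x_0)$ be an open set with smooth boundary such that
\begin{equation}\label{fraction}
|\Omega|\ \ge\ \Big(\frac{n-2}{n-1}\Big)^n|\W_R| ;
\end{equation}
this holds whenever $|\Omega|\ge e^{-1}|\W_R|$. Then $M=\de\Omega$ satisfies \eqref{mink}. If in addition $\Omega$ is star-shaped with respect to $x_0$, then $|H_F|$ can be replaced by $H_F^+=\max\{H_F,0\}$.
\end{thm}

For $C^1$-small perturbations of a Euclidean ball, Glaudo \cite{Gl} proved the inequality with $H^+$ under axial symmetry, and with a small loss in the constant in general. Theorem \ref{thm-high} removes this loss.

In the Euclidean case, the bound $\TF(M)\ge\TF(K)$ in \eqref{hull} is the mean width inequality of Topping \cite{To} and Miura \cite{Mi}. It was observed in \cite{FM} that Topping's argument does not extend directly to $n\ge4$. Our method gives the following extension.

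\begin{thm}\label{thm-proj}
Let $M$ be a smooth closed hypersurface immersed in Euclidean $\R^n$, $n\ge3$, with image $\Sigma$. Then
\begin{equation}\label{proj}
\int_M|H|\,d\sigma\ \ge\ 2\pi(n-1)\int_{G(n,n-2)}\mathcal H^{n-2}(\Sigma|\Pi)\,d\Pi ,
\end{equation}
where $\Sigma|\Pi$ is the orthogonal projection onto $\Pi$ and $d\Pi$ is the invariant probability measure. Equality holds for convex hypersurfaces.
\end{thm}

From \cite{FM,LW} we take the idea of estimating the lost area by the first variation under dilations. The other two ingredients of those proofs are Euclidean. The first is Topping's inequality, which rests on a Crofton formula. We replace it by a concavity property of the perimeter of the minimizing hulls of the parallel sets $\Sigma+t\W$. The second is Linhart's bound $\TF(K)\ge\omega R$ for the circumradius, which is false for general norms (Remark \ref{rem-cube}). We show that whenever it fails, a Bonnesen-type inequality of Sangwine-Yager \cite{SY} provides enough deficit to conclude.

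Section 2 collects preliminaries. In Section 3 we estimate the first variation of the perimeter of the minimizing hull and prove Theorem \ref{thm-proj}. Section 4 contains the proofs of Theorems \ref{thm-hull} and \ref{thm-main}. In Section 5 we use the Finsler-$p$-Laplacian to prove Theorem \ref{thm-high}.

\section{Notation and preliminaries}

\subsection{Wulff shapes and anisotropic perimeter}
Let $F^o$ be the dual norm of $F$. We write $\W=\{F^o<1\}$ and $\W_r(x)=x+r\W$. The support function of a compact convex set $L$ is denoted by $h_L$, so that $F=h_{\Wb}$. For $\xi\ne0$, the point of $\de\W$ with outer normal $\xi$ is $F_\xi(\xi)$.

For a set of finite perimeter, let $P_F(E)=\int_{\de^*E}F(\nu)\,d\mathcal H^{n-1}$. We use the following standard facts; see \cite{Ma}. The functional $P_F$ is lower semicontinuous in $L^1$ and satisfies
\begin{equation}\label{submod}
P_F(E\cup G)+P_F(E\cap G)\le P_F(E)+P_F(G).
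\end{equation}
Intersecting a bounded set with a convex set does not increase $P_F$. Finally $P_F(\W)=\omega$, and the Wulff inequality $P_F(E)\ge\omega(|E|/|\W|)^{(n-1)/n}$ holds for bounded $E$.

\subsection{Anisotropic mean curvature}
Let $X\colon M\to\R^n$ be a smooth immersion of a closed $(n-1)$-manifold, and let $\Sigma=X(M)$. Given a local unit normal $\nu$, put $\nu_F=F_\xi(\nu)$. The differential $S_F=d\nu_F$ is an endomorphism of the tangent space, and $H_F=\operatorname{tr}S_F$. On a regular level set of a function $\phi$, oriented by $\nabla\phi$, one has $H_F=\dive F_\xi(\nabla\phi)$.

Since $F$ is even, $H_F$ changes sign with $\nu$, so $H_F\nu$ is globally defined. The first variation of $\sigma_F$ along a field $Y$ is $\int_MH_F\la Y,\nu\ra\,d\sigma$; see \cite[Section 2]{DGX}. Translations and dilations give
\begin{equation}\label{minkform}
\int_MH_F\,\nu\,d\sigma=0,\qquad \int_MH_F\la X,\nu\ra\,d\sigma=(n-1)\,\sigma_F(M).
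\end{equation}

\subsection{Convex bodies in $\R^3$}
For a convex body $K\subset\R^3$ with interior points, we have the mixed volume expressions
\begin{equation}\label{mixed}
P_F(K)=3V(K,K,\Wb),\qquad \TF(K):=6V(K,\Wb,\Wb).
\end{equation}
Thus $\TF(K)=\TF(\de K)$ if $\de K$ is smooth, and
\begin{equation}\label{steiner}
P_F(K+t\Wb)=P_F(K)+\TF(K)\,t+\omega t^2,\qquad t\ge0.
\end{equation}
Minkowski's quadratic inequality states that
\begin{equation}\label{quad}
\TF(K)^2\ge4\omega P_F(K).
\end{equation}
Since $\Wb$ is smooth, equality holds only if $K$ is a closed Wulff shape; see \cite[Section 7.6]{Sch}.

The next inequality is due to Sangwine-Yager \cite{SY}. We include its short proof.

\begin{lem}\label{bonnesen}
If $R$ is the least radius of a closed Wulff shape containing $K$, then
\begin{equation}\label{bonn}
4P_F(K)\le3R\,\TF(K)-2\omega R^2 .
\end{equation}
\end{lem}

\begin{proof}
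We may assume $R=1$ and $K\subset\Wb$. Write $V_1=V(K,\Wb,\Wb)$ and $V_2=V(K,K,\Wb)$. For $0\le s\le1$, consider the inner parallel body $B_s=\{x: x+sK\subset\Wb\}$. By the minimality of $R$, the set $B_1$ has no interior points. The classical formula for the derivative of the volume of inner parallel bodies \cite[Chapter 7]{Sch} therefore gives
\[
|\W|=3\int_0^1V(B_s,B_s,K)\,ds .
\]
We have $B_s+sK\subset\Wb$ and $(1-s)\Wb\subset B_s$. By monotonicity of mixed volumes,
\begin{align*}
V_1&\ge V(B_s,\Wb,K)+sV_2\ge V(B_s,B_s,K)+sV(B_s,K,K)+sV_2\\
&\ge V(B_s,B_s,K)+(2s-s^2)V_2 .
\end{align*}
Integration gives $|\W|\le3V_1-2V_2$, which is \eqref{bonn}.
\end{proof}

\section{Minimizing hulls: a first variation estimate}

\subsection{The perimeter of the minimizing hull}

\begin{defn}
For a compact set $A\subset\R^n$, let $\CF(A)$ be the infimum of $P_F(E)$ over all bounded sets $E$ of finite perimeter which contain a neighbourhood of $A$.
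\end{defn}

By mollification and the coarea formula, it suffices to consider smooth open sets $E$, and $\CF$ is the anisotropic $1$-capacity. It is monotone, translation invariant and homogeneous of degree $n-1$. Directly from the definition, $\CF(A+t\Wb)\to\CF(A)$ as $t\to0^+$. By \eqref{submod},
\begin{equation}\label{submodC}
\CF(A\cup B)+\CF(A\cap B)\le\CF(A)+\CF(B).
\end{equation}
If $\Omega$ is a bounded open set with smooth boundary, then $\CF(\overline\Omega)\le P_F(\Omega)$.

We start with a calibration argument.

\begin{lem}\label{calib}
Let $A$ be compact, let $U$ be open, and let $\phi\in C^2(U)$ have no critical points. Suppose that $D=\{x\in U:\phi(x)\le0\}\setminus A$ has compact closure in $U$. Then
\[
\CF(A\cup D)\le\CF(A)+\int_D\big(\dive F_\xi(\nabla\phi)\big)^+dx .
\]
\end{lem}

\begin{proof}
Note that $A\cup D=A\cup\overline D$ is compact. Fix an open set $U'$ with $\overline D\subset U'\subset\subset U$, and put $Z=F_\xi(\nabla\phi)$. Let $E$ be a bounded set of finite perimeter containing an open neighbourhood $O$ of $A$. For $\eps>0$, the set
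\[
E'=E\cup\{x\in U':\phi(x)<\eps\}
\]
contains a neighbourhood of $A\cup D$. Since $\phi>0$ on the compact set $\de U'\setminus O$, we have $E'\setminus E\subset\subset U'$ for small $\eps$.

The quantity $F(\nu)-\la Z,\nu\ra$ is always nonnegative, and it vanishes for $\nu=\nabla\phi/|\nabla\phi|$. Up to a null set, $\de^*E'\cap U'$ consists of a part of $\de^*E$ and a part of $\{\phi=\eps\}$, each with its own normal. Hence
\[
\int_{\de^*E'\cap U'}\big(F(\nu)-\la Z,\nu\ra\big)\,d\mathcal H^{n-1}\le\int_{\de^*E\cap U'}\big(F(\nu)-\la Z,\nu\ra\big)\,d\mathcal H^{n-1}.
\]
By the divergence theorem,
\[
\CF(A\cup D)-P_F(E)\le\int_{E'\setminus E}\dive Z\,dx\le\int_{(U'\cap\{\phi<\eps\})\setminus A}(\dive Z)^+dx .
\]
Let $\eps\to0$ and take the infimum over $E$.
\end{proof}

\subsection{The first variation}
We treat two situations together:
\begin{itemize}
\item[(a)] $A=\Sigma$ is the image of a closed immersed hypersurface $M$, and $N$ is the double cover of $M$ formed by its unit normals;
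\item[(b)] $A=\overline\Omega$ for a bounded open set with smooth boundary, and $N=\de\Omega$ with the outer normal.
\end{itemize}
In both cases $X$, $\nu$ and $H_F$ are smooth on $N$. The next estimate needs no regularity of the hull.

\begin{prop}\label{firstvar}
Let $L$ be a compact convex set and let $c\in\R$. Assume that $w_0=h_L(\nu)-c\la X,\nu\ra$ is nonnegative on $N$. Then
\[
\limsup_{t\to0^+}\frac{\CF\big((1-ct)A+tL\big)-\CF(A)}{t}\le\int_NH_F^+\,w_0\,d\sigma .
\]
\end{prop}

\begin{proof}
Put $\Theta(a,s)=X(a)+s\nu(a)$ for $a\in N$. Choose $\delta>0$ and an open cover $V_1,\dots,V_J$ of $N$ such that $\Theta$ is an embedding on each $V_j\times(-\delta,\delta)$. Let $\{\chi_j\}$ be a subordinate partition of unity. For a smooth function $f\colon N\to(0,\delta)$, define the compact set
\[
A[f]=A\cup\{\Theta(a,s):a\in N,\ 0\le s\le f(a)\}.
\]
Fix a smooth function $w>w_0$. For small $\eps,t>0$, let $f_0=\eps$ and $f_j=f_{j-1}+t\chi_jw$.

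Apply Lemma \ref{calib} to the set $A[f_{j-1}]$, with $U=\Theta(V_j\times(0,\delta))$ and $\phi(\Theta(a,s))=s-f_j(a)$. The corresponding set $D$ satisfies
\[
D\subset\{\Theta(a,s):a\in\operatorname{supp}\chi_j,\ f_{j-1}(a)\le s\le f_j(a)\},\qquad A[f_{j-1}]\cup D=A[f_j].
\]
On $D$ we have $\dive F_\xi(\nabla\phi)=H_F(a)+O(\eps+t)$, and the Jacobian of $\Theta$ is $1+O(\eps+t)$. Thus
\[
\CF(A[f_j])\le\CF(A[f_{j-1}])+t\int_NH_F^+\chi_jw\,d\sigma+Ct(\eps+t).
\]
Summing over $j$ and letting $\eps\to0$, we get
\begin{equation}\label{tube}
\CF(A[tw])\le\CF(A)+t\int_NH_F^+w\,d\sigma+Ct^2 .
\end{equation}

We claim that $(1-ct)A+tL\subset A[tw]$ for small $t$. Let $y=x+t(z-cx)$ with $x\in A$, $z\in L$ and $y\notin A$. In case (a), project $y$ onto a sheet of $\Sigma$ through $x$. In case (b), project it onto $\de\Omega$. This gives $y=\Theta(a,s)$ with $s\ge0$, $|x-X(a)|\le Ct$ and $\la x-X(a),\nu(a)\ra\le Ct^2$. Therefore
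\[
s=\la y-X(a),\nu(a)\ra\le t\la z-cx,\nu(a)\ra+Ct^2\le tw_0(a)+C't^2\le tw(a)
\]
for small $t$, uniformly in $x$ and $z$. This proves the claim. The proposition follows from \eqref{tube}, since $w$ can be taken uniformly close to $w_0$.
\end{proof}

\begin{cor}\label{dilation}
Suppose that $A\subset R\Wb$, and let
\[
\mathcal D_R(A)=\limsup_{t\to0^+}\frac{\CF\big((1-t)A+tR\Wb\big)-\CF(A)}t .
\]
In both cases \textup{(a)} and \textup{(b)}, with $M=\de\Omega$ in the latter,
\begin{equation}\label{dil}
\mathcal D_R(A)\le\int_NH_F^+\big(RF(\nu)-\la X,\nu\ra\big)\,d\sigma\le R\,\TF(M)-(n-1)\,\sigma_F(M).
\end{equation}
\end{cor}

\begin{proof}
The first inequality is Proposition \ref{firstvar} with $L=R\Wb$ and $c=1$. The integrand is nonnegative for both choices of the normal at a point of $M$. Its two values add up to $R|H_F|F(\nu)-H_F\la X,\nu\ra$. Now use \eqref{minkform}.
\end{proof}

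\subsection{Projections}
We first apply Proposition \ref{firstvar} to a segment.

\begin{proof}[Proof of Theorem \ref{thm-proj}]
Here $F$ is the Euclidean norm. Fix a unit vector $e$ and let $k(t)=\CF(\Sigma+[0,t]e)$. For $0<s\le t$, consider the sets $\Sigma+[0,t]e$ and $\Sigma+[s,t+s]e$. Their union is $\Sigma+[0,t+s]e$ and their intersection contains $\Sigma+[s,t]e$. By \eqref{submodC},
\[
k(t+s)+k(t-s)\le2k(t).
\]
Hence $k(s)-k(0)\ge(k(js)-k(0))/j$ for all positive integers $j$. Let $j\to\infty$, divide by $s$, and let $s\to0$. Proposition \ref{firstvar} with $L=[0,1]e$ and $c=0$, together with \eqref{minkform}, gives
\begin{equation}\label{sweep}
\liminf_{T\to\infty}\frac{k(T)}T\le\int_NH^+\la\nu,e\ra^+d\sigma=\frac12\int_M|H|\,|\la\nu,e\ra|\,d\sigma .
\end{equation}

Let $\kappa_j$ be the volume of the unit ball of $\R^j$. For a unit vector $\nu\in\R^j$, the mean value of $|\la\nu,\cdot\ra|$ on the unit sphere is $2\kappa_{j-1}/(j\kappa_j)$. Let $G\subset e^\perp$ be a smooth bounded open set containing $\Sigma|e^\perp$, and let $e'\perp e$ be a unit vector. Every line meeting $G$ meets $\de G$ at least twice, so
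\[
\int_{\de G}|\la\nu,e'\ra|\,d\mathcal H^{n-2}\ge2\,\mathcal H^{n-2}\big(\Sigma|\{e,e'\}^\perp\big).
\]
Averaging over $e'$ yields
\[
\mathcal H^{n-2}(\de G)\ge\ell(e):=\frac{(n-1)\kappa_{n-1}}{\kappa_{n-2}}\ \underset{e'}{\operatorname{mean}}\ \mathcal H^{n-2}\big(\Sigma|\{e,e'\}^\perp\big).
\]

Now let $E$ be a smooth bounded open set containing $\Sigma+[0,T]e$. Its slices orthogonal to $e$ contain a translate of $\Sigma|e^\perp$ for all heights in an interval of length $T-\operatorname{diam}\Sigma$. The coarea formula gives $k(T)\ge(T-\operatorname{diam}\Sigma)\,\ell(e)$. Insert this into \eqref{sweep} and average over $e$. We obtain \eqref{proj}, because $n(n-1)\kappa_n/\kappa_{n-2}=2\pi(n-1)$. For convex hypersurfaces, equality is Kubota's formula \cite{Sch}.
\end{proof}

\section{Parallel sets and the inequality in $\R^3$}

In this section $n=3$. The main step is the following extension of the Steiner formula \eqref{steiner} to arbitrary connected sets, as an inequality.

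\begin{prop}\label{concave}
Let $A\subset\R^3$ be compact and connected, and suppose that its convex hull $K$ has interior points. Then
\begin{equation}\label{steinerC}
\CF(A+t\Wb)\ge\CF(A)+\TF(K)\,t+\omega t^2\qquad\text{for all }t\ge0 .
\end{equation}
\end{prop}

For $t>0$ consider the open connected set $A_t=A+t\W$, and let
\begin{equation}\label{obst}
g(t)=\min\{P_F(E):E\supset A_t,\ E\text{ bounded}\}.
\end{equation}
Competitors may be intersected with a large ball, so the minimum exists by compactness and lower semicontinuity. For the same reason $g(t)\le\lim_{s\to t^-}g(s)$. Thus $g$ is nondecreasing and left continuous. Clearly
\begin{equation}\label{sandwich}
\CF(A)\le g(t)\le\CF(A+t\Wb).
\end{equation}

We use the following regularity theorem; see \cite{SSA,Bo,DPM}. Let $E\subset\R^3$ be bounded and suppose that, for some $\Lambda\ge0$,
\begin{equation}\label{almost}
P_F(E)\le P_F(G)+\Lambda|E\Delta G|\qquad\text{for all bounded }G .
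\end{equation}
Then, after modification on a null set, $E$ is an open set with $C^{1,\alpha}$ boundary. In $\R^n$ the singular set is $\mathcal H^{n-3}$-negligible, so here it is empty.

\begin{lem}\label{regular}
Let $E$ be a minimizer in \eqref{obst}. Then $\de E$ is a connected closed surface of class $C^1\cap W^{2,2}$.
\end{lem}

\begin{proof}
We verify \eqref{almost} by a classical argument for obstacles with an interior ball condition; compare \cite{BM}. Let $B=\W_t(a)$. The field $(x-a)/t$ maps $B$ into $\W$ and has divergence $3/t$. Hence $P_F(G\cap B)\ge\frac3t|G\cap B|$ for every $G$, with equality for $G=B$. By \eqref{submod},
\[
P_F(G\cup B)\le P_F(G)+\tfrac3t|B\setminus G| .
\]
The set $A_t$ is a countable union of such Wulff shapes. Adding them one at a time and using lower semicontinuity, we find
\[
P_F(E)\le P_F(G\cup A_t)\le P_F(G)+\tfrac3t|A_t\setminus G|\le P_F(G)+\tfrac3t|E\setminus G| .
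\]
So $\de E$ is locally the graph of a $C^{1,\alpha}$ function $u$. Comparing with nearby graphs in \eqref{almost} shows that $\dive\big(Df(\nabla u)\big)\in L^\infty$, where $f(\zeta)=F(-\zeta,1)$ in the coordinates of the graph. Since $f$ is locally uniformly convex, difference quotients give $u\in W^{2,2}_{\rm loc}$.

The connected set $A_t$ lies in one component of $E$. Removing any other component of $E$, or filling a bounded component of $\R^3\setminus\overline E$, would decrease $P_F$. Thus $\R^3\setminus\de E$ has exactly two components. By the Jordan--Brouwer theorem, $\de E$ is connected.
\end{proof}

\begin{lem}\label{second}
The function $g(t)-\omega t^2$ is concave on $(0,\infty)$.
\end{lem}

\begin{proof}
First let $G$ be a bounded open set with smooth connected boundary. Let $d$ be the signed $F^o$-distance from $\de G$, negative in $G$, and put $G^s=\{d<s\}$. Every point of $\de G^s$ has the form $x+s\nu_F(x)$, where $x\in\de G$ is a nearest point. The differential $I+sS_F$ of this map sends $\nu(x)^\perp$ into itself. Hence the tangent plane of $\de^*G^s$ at almost every such point is $\nu(x)^\perp$. Since $F$ is even, the area formula gives
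\begin{equation}\label{parallel}
P_F(G^s)\le\int_{\de G}|\det(I+sS_F)|\,F(\nu)\,d\sigma\qquad\text{for all }s\in\R .
\end{equation}
Moreover, $\det S_F$ is the Gauss curvature multiplied by $\det(F_{\xi\xi}(\nu)|_{\nu^\perp})$, and the Gauss map has degree $\chi(\de G)/2\le1$. Therefore
\begin{equation}\label{GB}
\int_{\de G}\det S_F\,F(\nu)\,d\sigma=\frac{\chi(\de G)}2\int_{\mathbb S^2}F(\nu)\det\big(F_{\xi\xi}(\nu)|_{\nu^\perp}\big)\,d\nu=\frac{\chi(\de G)}2\,\omega\le\omega .
\end{equation}

Now fix $t>0$ and a minimizer $E$ in \eqref{obst}. By Lemma \ref{regular}, we can write $\de E$ as a $C^1\cap W^{2,2}$ graph over a smooth surface, along a smooth transversal field. Mollifying the graph function gives smooth sets $G_j$ with connected boundaries converging to $\de E$ in $C^1$ and in $W^{2,2}$. The integrands in \eqref{parallel} and \eqref{GB} grow at most quadratically in the curvature, so these integrals converge. In particular, \eqref{GB} holds for $\de E$.

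Let $|s|<t/2$ and $0<\delta<t/2$. For large $j$ we have $A_{t-\delta}\subset G_j$. This implies $A_{t-\delta+s}\subset G_j^s$, for either sign of $s$. Apply \eqref{parallel} to $G_j$, let $j\to\infty$, and then let $\delta\to0$ using the left continuity of $g$. We obtain
\[
g(t+s)\le\int_{\de E}|\det(I+sS_F)|\,F(\nu)\,d\sigma .
\]
The determinant is positive where $\|sS_F\|<1$, so
\[
|\det(I+sS_F)|\le1+sH_F+s^2\det S_F+8s^2\|S_F\|^2\,\mathbf 1_{\{\|sS_F\|\ge1\}} .
\]
Since $S_F\in L^2(\de E)$, the integral of the last term is $o(s^2)$. With \eqref{GB}, this gives
\begin{equation}\label{upper}
g(t+s)\le g(t)+s\int_{\de E}H_F\,F(\nu)\,d\sigma+\omega s^2+o(s^2)\qquad\text{as }s\to0 .
\end{equation}

By \eqref{upper}, $g$ is also right continuous. So $\psi(t)=g(t)-\omega t^2$ is continuous, and at every $t>0$
\[
\limsup_{s\to0}\frac{\psi(t+s)+\psi(t-s)-2\psi(t)}{s^2}\le0 .
\]
Consequently, for $\eps>0$ and any affine function $\ell$, the function $\psi(t)-\eps t^2-\ell(t)$ has no local minimum in $(0,\infty)$. Hence $\psi-\eps t^2$ lies above its chords. Letting $\eps\to0$, we conclude that $\psi$ is concave.
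\end{proof}

\begin{proof}[Proof of Proposition \ref{concave}]
We estimate the slope of $\psi=g-\omega t^2$ at infinity. Fix $\eps>0$. We claim that
\begin{equation}\label{far}
K+(t-\eps)\Wb\subset A_t\qquad\text{for all large }t .
\end{equation}
Let $x\in K$ and $F^o(y-x)\le t-\eps$. If $F^o(y-x)\le t/2$, then $y\in A_t$ as soon as $t/2$ exceeds the $F^o$-diameter of $K$. Otherwise, since $x$ is a convex combination of points of $A$, there is $a\in A$ with $\la\nabla F^o(y-x),a-x\ra\ge0$. The Hessian of $F^o$ is homogeneous of degree $-1$, so Taylor's formula gives
\[
F^o(y-a)\le F^o(y-x)+C/t<t
\]
for large $t$. This proves \eqref{far}.

Intersecting a minimizer in \eqref{obst} with the convex set in \eqref{far}, and using \eqref{steiner}, we get
\[
g(t)\ge P_F\big(K+(t-\eps)\Wb\big)=\omega t^2+\big(\TF(K)-2\omega\eps\big)t+O(1).
\]
Hence $\liminf_{t\to\infty}\psi(t)/t\ge\TF(K)$. By Lemma \ref{second},
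\[
\psi(t)-\psi(s)\ge\TF(K)(t-s)\qquad\text{for }0<s<t .
\]
Let $s\to0$ and use \eqref{sandwich}.
\end{proof}

We can now prove the two theorems on surfaces.

\begin{proof}[Proof of Theorem \ref{thm-hull}]
A closed immersed surface does not lie in a plane, so $K$ has interior points. After a translation, $\Sigma\subset R\Wb$. By homogeneity and Proposition \ref{concave}, for $0<t<1$,
\begin{align*}
\CF\big((1-t)\Sigma+tR\Wb\big)&=(1-t)^2\,\CF\Big(\Sigma+\frac{tR}{1-t}\Wb\Big)\\
&\ge(1-t)^2\CF(\Sigma)+t(1-t)R\,\TF(K).
\end{align*}
Thus $\mathcal D_R(\Sigma)\ge R\,\TF(K)-2\CF(\Sigma)$. Moreover $\CF(\Sigma)\le P_F(K)$, by \eqref{steiner}. Corollary \ref{dilation} now gives
\[
\TF(M)\ge\TF(K)+\frac2R\big(\sigma_F(M)-P_F(K)\big).
\]
The same holds for every larger $R$. Letting $R\to\infty$ gives $\TF(M)\ge\TF(K)$, and \eqref{hull} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
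Since $4\omega=12|\W|$, we must show that
\[
\delta:=\TF(M)^2-4\omega\,\sigma_F(M)\ge0 .
\]
Suppose first that $M$ is connected. Let $K$ be its convex hull and let $R$ be the least radius of a closed Wulff shape containing $K$. Put $T=\TF(K)$, $P=P_F(K)$ and $d=\TF(M)-T$. Theorem \ref{thm-hull} says that $d\ge0$ and $\sigma_F(M)\le P+Rd/2$. Hence
\begin{equation}\label{deficit}
\delta\ge(T^2-4\omega P)+2d\,(T-\omega R)+d^2 .
\end{equation}
If $T\ge\omega R$, all three terms are nonnegative, by \eqref{quad}. If $T<\omega R$, we complete the square and apply Lemma \ref{bonnesen}:
\begin{align*}
\delta&\ge(d+T-\omega R)^2+2\omega RT-\omega^2R^2-4\omega P\\
&\ge2\omega RT-\omega^2R^2-\omega\big(3RT-2\omega R^2\big)=\omega R\,(\omega R-T)>0 .
\end{align*}
This proves \eqref{main} for connected $M$. If $M$ has several components, adding the inequalities $\TF(M_i)\ge\sqrt{4\omega\sigma_F(M_i)}$ gives \eqref{main} with strict inequality.

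Assume that $\delta=0$. Then $M$ is connected and $T\ge\omega R$. By \eqref{deficit}, $d=0$ and $T^2=4\omega P$. Thus $K$ is a closed Wulff shape and $\sigma_F(M)=P$. Every point of $\de K$ is an extreme point of $K$, so $\de K\subset\Sigma$. Since $\sigma_F(M)=P_F(K)$, the open set $X^{-1}(\operatorname{int}K)$ has zero area and is therefore empty. So $X\colon M\to\de K$ is a covering of a sphere, hence a diffeomorphism. Conversely, $\de\W_r$ has $\TF=2\omega r$ and $\sigma_F=\omega r^2$.
\end{proof}

\begin{rem}\label{rem-cube}
The case $T<\omega R$ does occur. If $\Wb=[-1,1]^3$ and $K=[-1,1]e_1$, then $\omega=24$, $R=1$ and $T=16$. By continuity, $T<\omega R$ also holds for nearby smooth norms and smooth convex bodies.
\end{rem}

\section{The Finsler-$p$-Laplacian and higher dimensions}

Let $n\ge3$ and write $m=n-1$. In place of Proposition \ref{concave} we use the following Brunn--Minkowski inequality.

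\begin{prop}\label{BM}
For every nonempty compact set $A\subset\R^n$ and every $t\ge0$,
\[
\CF(A+t\Wb)^{1/m}\ge\CF(A)^{1/m}+t\,\omega^{1/m}.
\]
\end{prop}

This is an integrated form of the Minkowski inequality for minimizing hulls in \cite{AFM,XY}. Since hulls may be singular for $n\ge4$, we give a direct proof. It adapts the method of adding level sets, used for convex bodies by Borell \cite{Bor} and Colesanti--Salani \cite{CS}.

Let $G$ be a bounded open set with smooth boundary, and let $1<p<n$. The capacitary potential of $G$ is the solution of
\begin{equation}\label{plap}
\left\{
\begin{array}{ll}
\dive\big(F^{p-1}(\nabla v)F_\xi(\nabla v)\big)=0&\text{in }\R^n\setminus\overline G,\\[.1cm]
v=1&\text{in }\overline G,\\[.1cm]
v\to0&\text{as }|x|\to\infty .
\end{array}\right.
\end{equation}
It is continuous, satisfies $0<v\le1$, is of class $C^1$ outside $\overline G$, and is smooth there wherever $\nabla v\ne0$; see \cite[Section 4]{DGX}. Solutions of the equation satisfy the strong maximum principle and the Hopf lemma.

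Put $\Capa_{F,p}(G)=\int F^p(\nabla v)\,dx$, and define $r_p(G)$ by $r_p(G)^{n-p}=\Capa_{F,p}(G)/\Capa_{F,p}(\W)$. Let
\[
\beta=\frac{p-1}{n-p},\qquad \rho=v^{-\beta}\ge1 .
\]
We use two known facts, namely the asymptotics of $v$ \cite{XY,AGHLV} and the convergence of the $p$-capacity to the $1$-capacity \cite[Section 6]{XY}:
\begin{equation}\label{known}
\lim_{|x|\to\infty}\frac{F^o(x)}{\rho(x)}=r_p(G),\qquad \lim_{p\to1^+}r_p(G)=\Big(\frac{\CF(\overline G)}\omega\Big)^{1/m}.
\end{equation}
Outside $\overline G$ and away from critical points, \eqref{plap} is equivalent to
\begin{equation}\label{rhoeq}
\mathcal Q[\rho]:=\big(FF_{\xi_i\xi_j}+(p-1)F_{\xi_i}F_{\xi_j}\big)(\nabla\rho)\,\rho_{ij}=m\,\frac{F^2(\nabla\rho)}\rho .
\end{equation}

\begin{lem}\label{twopoint}
Let $G,G'$ be nonempty bounded open sets with smooth boundary such that $\overline G+t\Wb\subset G'$, where $t>0$. Let $\rho,\rho'$ be the corresponding functions. Then
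\begin{equation}\label{incl}
\{\rho\le s\}+ts\Wb\subset\{\rho'\le s\}\qquad\text{for all }s\ge1 .
\end{equation}
\end{lem}

\begin{proof}
Write $E_s=\{\rho\le s\}$, and let $v,v'$ be the potentials. Suppose that \eqref{incl} fails. Then, for a small $\eps>0$, the function $w=(v')^{1-\eps}$ satisfies
\[
c:=\sup\big\{s^{-1/\beta}-w(y):s\ge1,\ y\in E_s+ts\Wb\big\}>0 .
\]
Since $w>0$ and the sets $E_s$ are compact, the supremum is attained at some $(s_0,y_0)$. The point $y_0$ minimizes $v'$ on $E_{s_0}+ts_0\Wb$, and $v'(y_0)<1$.

\smallskip
\emph{Step 1: the gradients do not vanish.}
Let $O$ be a component of the open set $E_{s_0}+ts_0\W$. It contains a point of $E_{s_0}$, while $\de O$ does not meet $E_{s_0}$. By the maximum principle for $v$, the set $O$ meets $\overline G$, where $v'=1$. The strong minimum principle then gives $v'>v'(y_0)$ in $O$.

It follows that $y_0\notin E_{s_0}+ts_0\W$. So $y_0=x_0+ts_0z_0$ with $x_0\in\de E_{s_0}$ and $z_0\in\de\W$, and
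\[
v'>v'(y_0)\ \text{ in }\W_{ts_0}(x_0),\qquad \rho>s_0=\rho(x_0)\ \text{ in }\W_{ts_0}(y_0).
\]
By the strong maximum principle, $\de E_1\subset\overline G$. Hence $s_0=1$ would imply $y_0\in G'$, which is impossible. So $s_0>1$ and $x_0\notin\overline G$.

Put $\tilde\rho=(w+c)^{-\beta}$, so that $\tilde\rho(y_0)=s_0$. Let $\xi$ be the outer normal of $\W$ at $z_0$, normalized by $F(\xi)=1$. Then $z_0=F_\xi(\xi)$ and $\la\xi,z_0\ra=1$. The Hopf lemma gives
\[
\nabla\rho(x_0)=q\,\xi,\qquad \nabla\tilde\rho(y_0)=\tilde q\,\xi,\qquad q,\tilde q>0 .
\]
Thus $\rho$ is smooth near $x_0$ and $\tilde\rho$ is smooth near $y_0$. Since $w+c$ is a strictly concave increasing function of $v'$, it is a strict supersolution of \eqref{plap} near $y_0$. In terms of \eqref{rhoeq},
\begin{equation}\label{strict}
\mathcal Q[\rho](x_0)=\frac{mq^2}{s_0},\qquad \mathcal Q[\tilde\rho](y_0)>\frac{m\tilde q^2}{s_0}.
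\end{equation}

\smallskip
\emph{Step 2: the second order conditions.}
By the definition of $c$, the function
\[
\Gamma(x,z)=\tilde\rho\big(x+t\rho(x)z\big)-\rho(x),\qquad z\in\Wb,
\]
is nonpositive and vanishes at $(x_0,z_0)$. Differentiation in $x$ gives $\tilde q(1+tq)=q$. With $\theta=(1+tq)^{-1}$, we have $\tilde q=\theta q$ and $t\tilde q=1-\theta$.

Write $F_{\xi\xi}(\xi)=\sum_{i=1}^me_i\otimes e_i$, where $e_1,\dots,e_m$ is a basis of $\xi^\perp$. Then, at $x_0$,
\begin{equation}\label{Qsum}
\mathcal Q[\rho]=\sum_{i=1}^mD^2\rho(e_i,e_i)+(p-1)D^2\rho(z_0,z_0),
\end{equation}
and the same formula holds for $\tilde\rho$ at $y_0$.

Choose $\eta_i$ with $\la\eta_i,e_j\ra=\delta_{ij}$, put $k=\tilde q/s_0$, and consider the curves
\[
x(\tau)=x_0+\tau\theta e_i,\qquad z(\tau)=F_\xi(\xi+\tau k\eta_i),\qquad y=x+t\rho(x)z .
\]
At $\tau=0$ we have $\dot z=ke_i$. Differentiating the identity $F_{\xi\xi}(\zeta)\zeta=0$ gives $\la\ddot z,\xi\ra=-k^2$. Hence
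\[
\dot y=e_i,\qquad \la\ddot y,\xi\ra=t\theta^2D^2\rho(e_i,e_i)-ts_0k^2 .
\]
The second derivative of $\Gamma$ along these curves is nonpositive. This reads
\begin{equation}\label{tang}
D^2\tilde\rho(e_i,e_i)\le\theta^3D^2\rho(e_i,e_i)+(1-\theta)\frac{\tilde q^2}{s_0}.
\end{equation}
Next take $x(\tau)=x_0+\tau\theta z_0$ and $z=z_0$. Then $\dot y=z_0$ and $\la\ddot y,\xi\ra=t\theta^2D^2\rho(z_0,z_0)$, so
\begin{equation}\label{norm}
D^2\tilde\rho(z_0,z_0)\le\theta^3D^2\rho(z_0,z_0).
\end{equation}
Combining \eqref{Qsum}, \eqref{tang} and \eqref{norm}, we obtain
\[
\mathcal Q[\tilde\rho](y_0)\le\theta^3\frac{mq^2}{s_0}+(1-\theta)\frac{m\tilde q^2}{s_0}=\frac{m\tilde q^2}{s_0}.
\]
This contradicts \eqref{strict}.
\end{proof}

\begin{rem}
By \cite{DGX}, the functions $(n-p)\log\rho$ converge as $p\to1^+$ to the weak solution $u$ of the IAMCF starting from $G$. So Lemma \ref{twopoint} gives a comparison of weak flows: $u'(x+te^{u(x)/m}z)\le u(x)$ for all $z\in\Wb$.
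\end{rem}

\begin{proof}[Proof of Proposition \ref{BM}]
Let $G,G'$ be as in Lemma \ref{twopoint}, and fix $z\in\de\W$. By \eqref{incl},
\[
\rho'\big((\lambda+t\rho(\lambda z))z\big)\le\rho(\lambda z)\qquad\text{for }\lambda>0 .
\]
Letting $\lambda\to\infty$ and using \eqref{known}, we get $r_p(G')\ge r_p(G)+t$. Letting $p\to1^+$ gives
\[
\CF(\overline{G'})^{1/m}\ge\CF(\overline G)^{1/m}+t\,\omega^{1/m}.
\]
Given $A$ and $\eps>0$, choose a smooth neighbourhood $G'$ of $A+t\Wb$ with $\CF(\overline{G'})\le\CF(A+t\Wb)+\eps$. Then choose a smooth neighbourhood $G$ of $A$ with $\overline G+t\Wb\subset G'$. Since $\CF(\overline G)\ge\CF(A)$, the proposition follows as $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-high}]
Assume $x_0=0$. Put $C=\CF(\overline\Omega)$ and $P=P_F(\Omega)$, so that $C\le P$. Let $\Phi(a)=m\,\omega^{1/m}a^{(m-1)/m}$. By homogeneity and Proposition \ref{BM},
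\[
\CF\big((1-t)\overline\Omega+tR\Wb\big)\ge\big((1-t)C^{1/m}+tR\,\omega^{1/m}\big)^m .
\]
Hence $\mathcal D_R(\overline\Omega)\ge R\,\Phi(C)-mC$, and Corollary \ref{dilation} gives
\begin{equation}\label{extended}
\TF(\de\Omega)\ge\Phi(C)+\frac mR\,(P-C).
\end{equation}
This holds for every smooth $\Omega\subset\W_R$. It improves the inequality of \cite{AFM,XY} by a term which accounts for the area lost in passing to the hull.

By the Wulff inequality and \eqref{fraction},
\[
(C/\omega)^{1/m}\ge(|\Omega|/|\W|)^{1/n}\ge\frac{m-1}m\,R .
\]
Therefore $\Phi'(C)=(m-1)(\omega/C)^{1/m}\le m/R$. Since $\Phi$ is concave and $P\ge C$, the right-hand side of \eqref{extended} is at least $\Phi(P)$. This is \eqref{mink}.

Finally, suppose that $\la x,\nu\ra\ge0$ on $\de\Omega$. By \eqref{minkform},
\[
\int_{\de\Omega}H_F^+\la x,\nu\ra\,d\sigma\ge\int_{\de\Omega}H_F\la x,\nu\ra\,d\sigma=mP .
\]
The first inequality in \eqref{dil} then gives \eqref{extended} with $\int_{\de\Omega}H_F^+F(\nu)\,d\sigma$ on the left, and we conclude as before.
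\end{proof}

\end{document}
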